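\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Star}{{\sf S}}
\newcommand{\ZZ}{{\sf Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dc}{d_{\mathcal C}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\begin{document}

\title{Stars at every scale in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to bounded error, the least Teichm\"uller distance between points at prescribed radii near any two points of the Thurston boundary. We use this to find the exact scale at which Karlsson's conjecture on stars becomes true, and to decide which Teichm\"uller geodesics are sticky.
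\end{abstract}

\maketitle

\section{Introduction}

In a hyperbolic space, the only efficient way to travel between neighborhoods of two distinct boundary points is to return to the basepoint. Spaces with product regions allow shortcuts, and Karlsson's \emph{stars} \cite{Kar} detect some of them. Roughly, a boundary point $G$ lies in the star $\Star(F)$ if one can get from far out near $G$ to far out near $F$ as quickly as one can get to the basepoint.

Consider the Teichm\"uller space $\T$ of a surface $S$ of genus $g$ with $n$ punctures, where $k=3g-3+n\ge2$. Give it the Teichm\"uller metric $d$, a basepoint $o$, and the Thurston boundary $\PMF$. Karlsson expected the star of a foliation to be its zero-set $\ZZ(F)=\{G\in\PMF: i(F,G)=0\}$.

\begin{conjecture}[Karlsson] $\Star(F)=\ZZ(F)$ for every $F$. \end{conjecture}

Duchin and Fisher \cite[Theorem A]{DF} proved that $\ZZ(F)\subseteq\Star(F)$. Recently Jyothis and Tao showed that the inclusion can be strict, and identified the star. Let $\delta(F,G)\in\{0,1,\dots,\infty\}$ be the distance in the graph whose vertex set is $\PMF$ and whose edges join foliations with zero intersection number. Put $\ZZ^2(F)=\{G:\delta(F,G)\le2\}$. On simple closed curves, $\delta$ is the curve graph distance $\dc$.

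\begin{theorem*}[Jyothis--Tao, \cite{JT}] The star and the based star of $F$ both equal $\ZZ^2(F)$. \end{theorem*}

These theorems say whether a shortcut of one particular length exists. Here we find the length of the best shortcut, for every pair of foliations and every pair of radii. Write $|x|=d(o,x)$, and for open sets $U,V\subset\T\cup\PMF$ let
$$D_{U,V}(s,t)=\inf\{d(x,y): x\in U\cap\T,\ y\in V\cap\T,\ |x|=s,\ |y|=t\}.$$

\begin{thma}[Distance profile]
For any $F,G\in\PMF$ and any sufficiently small neighborhoods $U$ of $F$ and $V$ of $G$, there is a constant $C$ such that $|D_{U,V}(s,t)-\Phi_{\delta(F,G)}(s,t)|\le C$ for all $s,t\ge C$, where
$$\Phi_m(s,t)=\begin{cases}
|s-t|, & m\le1,\\
\max(|s-t|,\ \log s+\log t), & m=2,\\
\max(s+\log t,\ t+\log s), & m=3,\\
s+t, & m\ge4.
\end{cases}$$
\end{thma}

Thus the shortcuts that defeat Karlsson's conjecture have length $2\log t$, although a star would tolerate length $t$. This suggests varying the tolerance. Call a continuous function $\varphi:[0,\infty)\to[0,\infty)$ a \emph{gauge} if $\varphi(t)\to\infty$, and set
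$$H_\varphi(U,C)=\{y\in\T: d(y,U\cap\T)\le\varphi(|y|)+C\},\qquad
\Star_\varphi(F)=\overline{\bigcup_{C\ge0}\ \bigcap_{U}\overline{H_\varphi(U,C)}},$$
where $U$ runs over the neighborhoods of $F$. The based version is $\bigcap_U\overline{H_\varphi(U,0)}$. Karlsson's definitions are the case $\varphi(t)=t$.

\begin{corb}[Stars at every scale]
Let $\varphi$ be a gauge and let $\lambda=\limsup_{t\to\infty}(\varphi(t)-2\log t)$.
\begin{enumerate}
\item[(i)] If $\lambda=-\infty$, then $\Star_\varphi(F)=\ZZ(F)$.
\item[(ii)] If $\lambda$ is finite, then $\Star_\varphi(F)=\ZZ(F)\cup\bigcup_\alpha\ZZ(\alpha)$, where $\alpha$ runs over the closed leaves of $F$.
\item[(iii)] If $\lambda=+\infty$ and $\varphi(t)-t$ is bounded above, then $\Star_\varphi(F)=\ZZ^2(F)$.
\item[(iv)] If $\varphi(t)-t$ is not bounded above, then $\Star_\varphi(F)=\PMF$.
\end{enumerate}
In cases (i), (iii) and (iv) the based star is the same set.
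\end{corb}

The theorem of Jyothis--Tao is the instance $\varphi(t)=t$ of (iii). A multicurve with two components shows that the set in (ii) can be larger than $\ZZ(F)$. So Karlsson's identity holds for a gauge $\varphi$ if and only if $\varphi(t)-2\log t\to-\infty$. For those gauges the star metric is $\delta$, and it restricts to $\dc$ on curves, as was hoped in \cite{DF} for the linear gauge.

Duchin and Fisher also asked about geodesics. Call a pair $(F,G)$ \emph{sticky} if there are neighborhoods $U$ of $F$ and $V$ of $G$ and a compact set $K\subset\T$ which meets every geodesic segment from $U$ to $V$. A geodesic is sticky if its pair of endpoints is. They conjectured that all Teichm\"uller geodesics with curve endpoints are sticky. Lou, Su and Tan \cite{LST} proved the analogue for the Gardiner--Masur compactification, and left the original statement open.

\begin{thmc}[Sticky pairs]
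A pair $(F,G)$ is sticky if and only if $\delta(F,G)\ge5$. If $\delta(F,G)\le4$, there are $x_n\to F$ and $y_n\to G$ for which the segments $[x_n,y_n]$ leave every compact set.
\end{thmc}

Two curves with $\dc\ge3$ are the endpoints of a geodesic \cite{GM,Mas}. So the conjecture fails at distances three and four, and holds from five on. We can also say exactly which geodesics the segments can converge to.

\begin{thmd}[Limits of segments]
Let $\gamma$ be a complete Teichm\"uller geodesic which contracts the foliation $A$ in backward time and $B$ in forward time. There are $x_n\to F$ and $y_n\to G$ with $[x_n,y_n]$ converging to $\gamma$ on compact sets if and only if $i(F,A)=i(G,B)=0$.
\end{thmd}

The upper bounds in Theorem A rest on the two tools of \cite{DF}, namely Minsky's product regions and Lenzhen--Masur approximation. They also use the idea from \cite{JT} that one can pinch a curve to control distance while twisting about others to control the limit. We tune the twisting to the slowest rate that still affects the limit, and prove that nothing does better. Our use of short markings in the lower bounds parallels the treatment of the Thurston metric in \cite{JT}. The link between Gromov products and intersection numbers, used when $\delta\ge4$, is due to Miyachi \cite{Miy}.

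\section{Background and basic properties}

We identify measured foliations with measured laminations, so a \emph{closed leaf} is a curve carrying positive weight. For a pants decomposition $P=(\alpha_1,\dots,\alpha_k)$ we write $aP=\sum a_j\alpha_j$. The letters $c$ and $C$ denote positive constants that may change from line to line. By compactness of $\PMF$, the sets $\ZZ(F)$ and $\ZZ^2(F)$ are closed. Two foliations \emph{jointly fill} exactly when $\delta\ge3$, and this is an open condition.

\begin{lemma}\label{chain}
If $2\le\delta(F,G)<\infty$, there is a shortest path from $F$ to $G$ whose interior vertices are curves. In particular $\delta=\dc$ on curves.
\end{lemma}

\begin{proof}
An interior vertex $E$ of a shortest path is not minimal and filling, since otherwise its two neighbors would have the same support as $E$ and would be adjacent. So $E$ has a closed leaf $\alpha$, or a minimal component filling a subsurface with an essential boundary curve $\alpha$. In both cases $\ZZ(E)\subseteq\ZZ(\alpha)$, and we can replace $E$ by $\alpha$. Do this one vertex at a time.
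\end{proof}

\begin{lemma}[Lenzhen--Masur]\label{approx}
Suppose $i(F,G)=0$, and let $U,V$ be neighborhoods of $F,G$. There are a pants decomposition $P$ and positive weights $a,b$ with $aP\in U$ and $bP\in V$. If $G$ is a curve, $P$ can be taken to contain it.
\end{lemma}

\begin{proof}
By \cite[Theorem C]{LM}, the ergodic measures on a minimal lamination are the projective limits of the components of a single sequence of multicurves. As in \cite{DF}, apply this in the subsurface filled by each non-closed minimal component of $F+G$, and keep the closed leaves. Then complete to a pants decomposition, using very small weights.
\end{proof}

Write $\ell_x$ for hyperbolic length and $\|\mu\|_x=\sqrt{\Ext_x(\mu)}$. Both are continuous and homogeneous in $\mu\in\MF$. Unless we say otherwise, a point $F\in\PMF$ is represented by the foliation with $\|F\|_o=1$. We need the following standard facts.

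\begin{enumerate}
\item[(F1)] (Kerckhoff \cite{Ker}.) $e^{d(x,y)}=\max_\mu\|\mu\|_x/\|\mu\|_y$. For $x\ne y$ the maximum is attained only by the multiples of the foliation contracted along the geodesic from $x$ to $y$; uniqueness follows from Gardiner's variational formula. We call this foliation $\dir_x(y)$, scaled to have norm $1$ at $x$. Its norm decays like $e^{-t}$ along the whole geodesic.

\item[(F2)] (Minsky's inequality; see \cite{GM}.) $i(\mu,\nu)\le\|\mu\|_x\|\nu\|_x$. Moreover $\|\mu\|_x=\max_\nu i(\mu,\nu)/\|\nu\|_x$.

\item[(F3)] (\cite{GM,HM}.) Taking vertical and horizontal foliations is a homeomorphism from the bundle of nonzero quadratic differentials onto the set of jointly filling pairs $(A,B)$. At the underlying point $p$ we have $\|A\|_p^2=\|B\|_p^2=i(A,B)$. For fixed $p$, either foliation determines the differential continuously.

\item[(F4)] $\ell_x(\mu)\le c_0\|\mu\|_x$, where $c_0^2$ is the hyperbolic area of $S$. For a curve $\alpha$ of length $\ell$ we have $\ell/\pi\le\|\alpha\|_x^2\le\frac\ell2e^{\ell/2}$ (Maskit \cite{Mask}).

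\item[(F5)] (Walsh \cite{Wal}.) Let $L(x)=\max\{\ell_x(\mu):\|\mu\|_o=1\}$. If $x_n\to F$, then $L(x_n)\to\infty$ and $\ell_{x_n}/L(x_n)\to i(F,\cdot)$ uniformly on compact subsets of $\MF$. (The normalization of the limit comes from (F2).)

\item[(F6)] (Lenzhen--Rafi--Tao \cite[Proposition 3.1]{LRT}.) For each $x$ there are weighted curves $\nu_1,\dots,\nu_{2k}$, supported on a short marking, with $c_1\ell_x\le\sum_j i(\nu_j,\cdot)\le\ell_x$. Here $c_1>0$ depends only on $S$.

\item[(F7)] (\cite[Proposition 3.4]{FM}.) If $T=\prod_j T_{\alpha_j}^{n_j}$ is a product of Dehn twists about disjoint curves with all $n_j\ge0$, then
$\bigl|i(T^{\pm1}\mu,\nu)-\sum_j n_j\,i(\mu,\alpha_j)\,i(\alpha_j,\nu)\bigr|\le i(\mu,\nu)$.
\end{enumerate}

Let $A=\dir_p(x)$ and $B=\dir_p(y)$. Then $e^{d(x,y)}\ge\|B\|_x/\|B\|_y\ge i(A,B)/(\|A\|_x\|B\|_y)$ by (F1) and (F2), so
\begin{equation}\label{gromov}
d(x,y)\ge d(p,x)+d(p,y)+\log i(\dir_p(x),\dir_p(y)).
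\end{equation}

\begin{lemma}\label{short}
If $x_n\to F$, $\mu_n\to\mu$, and $\|\mu_n\|_{x_n}$ is bounded, then $i(F,\mu)=0$. In particular, for any $p$ the directions $\dir_p(x_n)$ accumulate only in $\ZZ(F)$.
\end{lemma}

\begin{proof}
By (F4) and (F5), $i(F,\mu)=\lim\ell_{x_n}(\mu_n)/L(x_n)=0$.
\end{proof}

The next lemma is the source of the logarithms in Theorem A.

\begin{lemma}\label{radius}
Let $\varepsilon(x)$ be the smaller of $1$ and the systole of $x$. With $C$ independent of $x$,
$$e^{|x|}\le C\,L(x)/\varepsilon(x)^2\qquad\text{and}\qquad |x|\le C(1+L(x)).$$
\end{lemma}

\begin{proof}
Put $\varepsilon=\varepsilon(x)$. Simple closed geodesics avoid the standard cusp neighborhoods, so the injectivity radius along them is at least $c\varepsilon$. Cut two of them into arcs of length less than $c\varepsilon$. Any two arcs cross at most once, so $i(\mu,\nu)\le C\ell_x(\mu)\ell_x(\nu)/\varepsilon^2$. This extends to $\MF$ by continuity. Now (F2) and (F4) give $\|\mu\|_x\le C\ell_x(\mu)/\varepsilon^2$, and (F1) gives the first inequality.

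If $\alpha$ is a shortest curve on $x$, the collar lemma gives
\begin{equation}\label{collar}
\ell_x\ge\log(1/\varepsilon)\,i(\alpha,\cdot).
\end{equation}
Hence $L(x)\ge\log(1/\varepsilon)\|\alpha\|_o\ge c\log(1/\varepsilon)$. The second inequality now follows from the first.
\end{proof}

\section{Rays in sup metrics}

In this section we build the paths that realize the distances in Theorem A. Given a pants decomposition $P=(\alpha_1,\dots,\alpha_k)$, choose Fenchel--Nielsen coordinates $(\ell_j,\tau_j)$, in which a Dehn twist about $\alpha_j$ adds $\ell_j$ to $\tau_j$. Put $z_j=(\tau_j+i)/\ell_j\in\HH$, and give $\HH$ the metric $|dz|/(2\operatorname{Im}z)$. Then
\begin{equation}\label{hyp}
d_\HH(iv,iv')=\tfrac12|\log(v/v')|,\qquad d_\HH(u+iv,u'+iv)\le\log(1+|u-u'|/v).
\end{equation}

\begin{theorem}[Minsky, \cite{Min}]\label{minsky}
There is $\epsilon>0$ with the following property. Let $\Gamma\subseteq P$, and let $S_\Gamma$ be obtained from $S$ by pinching $\Gamma$. On the region where $\ell_j\le\epsilon$ for all $\alpha_j\in\Gamma$, the Fenchel--Nielsen map to $\T(S_\Gamma)\times\prod_{\alpha_j\in\Gamma}\HH$ with the sup metric preserves distances up to a bounded additive error.
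\end{theorem}

We also use the standard estimate of length by collar widths and twists \cite{DS,CRS}. For a fixed curve $\mu$ and a fixed $M$, on the region where all $\ell_j\le M$ we have
\begin{equation}\label{length}
\ell_x(\mu)=\sum_j i(\mu,\alpha_j)\bigl(2\log(1/\ell_j)+|\tau_j|\bigr)+O(1),
\end{equation}
where the error depends only on $\mu$, $M$ and the coordinate system.

\subsection{Pinching rays}
The \emph{pinching ray} $\rho_P(r)$, $r\ge0$, has coordinates $\ell_1=\epsilon e^{-2r}$, $\ell_j=\epsilon$ for $j\ge2$, and all $\tau_j=0$. For each curve $\alpha$, fix one such ray with $\alpha_1=\alpha$ and call it $\rho_\alpha$. By \eqref{length}, for each curve $\mu$,
\begin{equation}\label{pinch}
\ell_{\rho_\alpha(r)}(\mu)=4r\,i(\mu,\alpha)+O(1).
\end{equation}

\begin{lemma}\label{pinching}
\begin{enumerate}
\item[(a)] Let $P$ be any pants decomposition with $\alpha_1=\alpha$. In the coordinates of $P$, all $\tau_j$, and all $\log\ell_j$ with $j\ge2$, are bounded along $\rho_\alpha$. Moreover $d(\rho_\alpha(r),\rho_P(r))$ is bounded.
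\item[(b)] If $\alpha,\beta$ are distinct disjoint curves, then $d(\rho_\alpha(r),\rho_\beta(r'))\le\max(r,r')+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{pinch} the curves of $P$ have bounded length along $\rho_\alpha$, so \eqref{length} applies in the coordinates of $P$. Apply it to a curve $\mu$ crossing every $\alpha_j$, and compare with \eqref{pinch}. The term $2i(\mu,\alpha)\log(1/\ell_1)$ already equals $4r\,i(\mu,\alpha)+O(1)$. The other terms are bounded below and have bounded sum, so each is bounded.

Now use Theorem~\ref{minsky} with $\Gamma=\{\alpha\}$. Both rays stay in a compact subset of $\T(S_\Gamma)$. In the factor $\HH$ they are at distance at most $\log(1+|\tau_1|)$. This proves (a).

For (b), part (a) lets us replace both rays by pinching rays of one pants decomposition containing $\alpha$ and $\beta$. These move in different factors of the sup metric.
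\end{proof}

\subsection{Model rays}
Let $a=(a_1,\dots,a_k)$ be positive weights with $a_1=1$, and choose $\eta>0$ with $\eta a_j\le\epsilon$ for all $j$. The \emph{model ray to $aP$ led by $\alpha_1$} is the path $x(s)$, $s\ge1$, with coordinates
$$\ell_1=\epsilon e^{-2s},\quad\tau_1=0,\qquad\qquad \ell_j=\eta a_j,\quad\tau_j=4a_js\quad(j\ge2).$$
Thus $z_1=ie^{2s}/\epsilon$, and $z_j=4s/\eta+i/(\eta a_j)$ for $j\ge2$. Every factor contributes linearly to hyperbolic length, but only the first contributes linearly to distance.

\begin{lemma}\label{model}
Let $x$ be a model ray to $aP$ led by $\alpha$. With errors depending only on the rays involved:
\begin{enumerate}
\item[(a)] $x(s)\to aP$ in the Thurston compactification, and $|x(s)|=s+O(1)$;
\item[(b)] $d(x(s),\rho_\alpha(r))\le\max(|s-r|,\log s)+O(1)$ for all $r\ge0$ and $s\ge1$;
\item[(c)] if $y$ is a model ray to $bP$ with the same coordinates, leader and $\eta$, then $d(x(s),y(t))\le|s-t|+O(1)$.
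\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{length}, $\ell_{x(s)}(\mu)=4s\,i(\mu,aP)+O(1)$ for each curve $\mu$, which gives the limit. For the rest, use Theorem~\ref{minsky} with $\Gamma=P$, together with \eqref{hyp}. The distance from $x(s)$ to $\rho_P(r)$ is $|s-r|$ in the first factor and at most $\log s+O(1)$ in the others. Taking $r=0$ finishes (a), and Lemma~\ref{pinching}(a) gives (b).

In (c), the distance in the first factor is $|s-t|$. For $j\ge2$ the imaginary parts of $z_j$ are constant along both rays, and the real parts differ by $4|s-t|/\eta$. So the distance in that factor is at most $\log(1+|s-t|)+O(1)\le|s-t|+O(1)$.
\end{proof}

For the critical gauge in Corollary B(ii) we need one estimate whose constant does not depend on the neighborhood.

\begin{lemma}\label{uniform}
Let $\alpha$ be a closed leaf of $F$. There is $C_F$ such that, for every neighborhood $U$ of $F$, we have $d(\rho_\alpha(t),U\cap\T)\le\log t+C_F$ for all sufficiently large $t$.
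\end{lemma}

\begin{proof}
Scale $F$ so that $F=\alpha+F'$, with $F'$ a measured lamination on $S\setminus\alpha$. As $t\to\infty$, the surface $\rho=\rho_\alpha(t)$ converges geometrically to a surface $\sigma$ with a node at $\alpha$. For each curve $\beta\neq\alpha$ disjoint from $\alpha$ we therefore have
$$\ell_\rho(\beta)\to\ell_\sigma(\beta),\qquad\limsup\|\beta\|_\rho\le\|\beta\|_\sigma\le c_\sigma\ell_\sigma(\beta).$$
The first inequality holds because relatively compact annuli in $\sigma$ embed almost conformally in $\rho$. The constant $c_\sigma$ exists by compactness of the projective lamination spaces of the components of $\sigma$.

Approximating $F'$ by multicurves, choose $aP\in U$ with $\alpha_1=\alpha$, $a_1=1$, and $\sum_{j\ge2}a_j\ell_\sigma(\alpha_j)\le\ell_\sigma(F')+1$. Put
$$n_j=\lfloor4ta_j/\ell_\sigma(\alpha_j)\rfloor,\qquad T=\prod_{j\ge2}T_{\alpha_j}^{n_j},\qquad x=T\rho.$$
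In the coordinates of $P$, the point $x$ has the same lengths as $\rho$. By Lemma~\ref{pinching}(a) it has $\tau_1$ bounded and $|\tau_j|=4ta_j+o(t)$ for $j\ge2$. By \eqref{length} it converges to $aP$, so it eventually lies in $U$.

By (F2) and (F7), $\|\mu\|_x=\|T^{-1}\mu\|_\rho\le\bigl(1+\sum n_j\|\alpha_j\|_\rho^2\bigr)\|\mu\|_\rho$ for all $\mu$. Hence (F1) gives
$$e^{d(\rho,x)}\le1+\sum_{j\ge2}n_j\|\alpha_j\|_\rho^2\le(4c_\sigma^2+o(1))(\ell_\sigma(F')+1)\,t.\qedhere$$
\end{proof}

\section{Teichm\"uller stars}

We prove the two inequalities of Theorem A separately.

\begin{proposition}[Lower bounds]\label{lower}
Let $x_n\to F$ and $y_n\to G$, and put $s_n=|x_n|$ and $t_n=|y_n|$. Then $d(x_n,y_n)-\Phi_{\delta(F,G)}(s_n,t_n)$ is bounded below as $n\to\infty$. If $i(F,G)>0$, then for large $n$
\begin{equation}\label{LL}
e^{d(x_n,y_n)}\ge c\,L(x_n)L(y_n).
\end{equation}
\end{proposition}

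\begin{proof}
The bound $d(x_n,y_n)\ge|s_n-t_n|$ is the triangle inequality. By Lemma~\ref{radius}, $L(x_n)\ge cs_n$ and $L(y_n)\ge ct_n$ for large $n$.

\smallskip\noindent\emph{Suppose $\delta\ge2$,} that is, $i(F,G)>0$. By (F6) there is a weighted curve $\nu_n$ with
$$i(\nu_n,\cdot)\le\ell_{y_n},\qquad i(\nu_n,F)\ge\tfrac{c_1}{2k}\,\ell_{y_n}(F).$$
By (F2) and (F4), the first inequality gives $\|\nu_n\|_{y_n}\le c_0$ and $\|\nu_n\|_o\le L(y_n)$. So the foliations $\nu_n/L(y_n)$ stay in a compact set. By the second inequality and (F5) for $y_n$, their intersection numbers with $F$ are eventually bounded away from zero. Now (F5) for $x_n$ gives $\ell_{x_n}(\nu_n)\ge cL(x_n)L(y_n)$. Since
$$e^{d(x_n,y_n)}\ge\|\nu_n\|_{x_n}/\|\nu_n\|_{y_n}\ge\ell_{x_n}(\nu_n)/c_0^2,$$
we obtain \eqref{LL}. Hence $d(x_n,y_n)\ge\log s_n+\log t_n-O(1)$.

\smallskip\noindent\emph{Suppose $\delta\ge3$.} The directions $B_n=\dir_o(y_n)$ accumulate in $\ZZ(G)$, where $i(F,\cdot)$ is positive. By (F4) and (F5), $\|B_n\|_{x_n}\ge cL(x_n)\ge cs_n$ for large $n$, while $\|B_n\|_{y_n}=e^{-t_n}$. So $d(x_n,y_n)\ge t_n+\log s_n-O(1)$. The other bound is symmetric.

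\smallskip\noindent\emph{Suppose $\delta\ge4$.} The pairs $(\dir_o(x_n),\dir_o(y_n))$ accumulate in the compact set $\ZZ(F)\times\ZZ(G)$, where $i$ is positive. So \eqref{gromov} gives $d(x_n,y_n)\ge s_n+t_n-O(1)$.
\end{proof}

\begin{proposition}[Upper bounds]\label{upper}
For any neighborhoods $U$ of $F$ and $V$ of $G$, there are model rays $x$ and $y$ with limits in $U$ and $V$ such that $d(x(s),y(t))\le\Phi_{\delta(F,G)}(s,t)+O(1)$ for all $s,t\ge2$.
\end{proposition}

\begin{proof}
\emph{Case $\delta\le1$.} Take $aP\in U$ and $bP\in V$ from Lemma~\ref{approx}, scaled so that $a_1=b_1=1$. Choose a common $\eta$ and apply Lemma~\ref{model}(c).

\smallskip\noindent\emph{Case $\delta=2$.} By Lemma~\ref{chain} there is a path $F,\alpha,G$ with $\alpha$ a curve. By Lemma~\ref{approx}, each of $U,V$ contains a positively weighted pants decomposition that includes $\alpha$. Let $x,y$ be model rays to these, both led by $\alpha$. Passing through $\rho_\alpha(r)$ and using Lemma~\ref{model}(b), we get
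$$d(x(s),y(t))\le\max(|s-r|,\log s)+\max(|t-r|,\log t)+O(1).$$
Choose $r$ to divide the interval from $s$ to $t$ in the ratio $\log s:\log t$. Then the right side is $\Phi_2(s,t)+O(1)$.

\smallskip\noindent\emph{Case $\delta=3$.} Take a path $F,\alpha,\beta,G$ with $\alpha,\beta$ curves. As before, choose $x$ led by $\alpha$ and $y$ led by $\beta$. Travel from $x(s)$ to $\rho_\alpha(s-\log s)$, then to $\rho_\beta(t-\log t)$, then to $y(t)$. By Lemmas~\ref{model}(b) and \ref{pinching}(b), the total distance is at most
$$\log s+\max(s-\log s,\ t-\log t)+\log t+O(1)=\Phi_3(s,t)+O(1).$$

\noindent\emph{Case $\delta\ge4$.} Take any model rays with limits in $U$ and $V$, and travel through $o$.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are neighborhoods $U_0$ of $F$ and $V_0$ of $G$ on which $d(x,y)-\Phi_{\delta(F,G)}(|x|,|y|)$ is bounded below. Otherwise, shrinking neighborhoods would produce sequences contradicting Proposition~\ref{lower}. This gives the lower bound for all $U\subseteq U_0$ and $V\subseteq V_0$.

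For the upper bound, take the rays of Proposition~\ref{upper}. The function $|x(s)|$ is continuous and equals $s+O(1)$. So for each large $s$ there is $s'=s+O(1)$ with $|x(s')|=s$ and $x(s')\in U$. Choose $t'$ for $y$ in the same way, and note that $\Phi_m(s',t')=\Phi_m(s,t)+O(1)$.
\end{proof}

The same argument shows that any neighborhood of a boundary point meets all large spheres about $o$, and that the upper bound holds for all neighborhoods $U,V$.

\begin{proof}[Proof of Corollary B]
\emph{The stars contain the stated sets.} Let $U,V$ be neighborhoods of $F,G$. If $G\in\ZZ(F)$, then $D_{U,V}(t,t)$ is bounded, so it is eventually less than $\varphi(t)$. If $G\in\ZZ^2(F)$ and $\lambda=+\infty$, then $D_{U,V}(t,t)\le2\log t+O(1)<\varphi(t)$ for some large $t$. In case (iv), fix $x\in U\cap\T$. For some large $t$, every $y\in V$ with $|y|=t$ has $d(x,y)\le t+|x|\le\varphi(t)$. In all three situations $H_\varphi(U,0)$ meets $V$. So $G$ lies in the based star, and hence in $\Star_\varphi(F)$.

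It remains to show that $\ZZ(\alpha)\subseteq\Star_\varphi(F)$ when $\lambda$ is finite and $\alpha$ is a closed leaf of $F$. Stars are closed, so by Lemma~\ref{approx} it suffices to treat a positively weighted pants decomposition $G$ containing $\alpha$. Let $y$ be a model ray to $G$ led by $\alpha$. Choose $t_n\to\infty$ with $\varphi(t_n)\ge2\log t_n-O(1)$, and points $y_n=y(t_n+O(1))$ with $|y_n|=t_n$. By Lemmas~\ref{model}(b) and \ref{uniform}, there is one constant $C$ such that, for every $U$, we eventually have
$$d(y_n,U\cap\T)\le d(y_n,\rho_\alpha(t_n))+\log t_n+C_F\le\varphi(t_n)+C.$$
Thus $G\in\bigcap_U\overline{H_\varphi(U,C)}$.

\smallskip\noindent\emph{The stars contain nothing else.} The stated sets are closed, so it suffices to consider a point $G$ of $\bigcap_U\overline{H_\varphi(U,C)}$ for some $C$. This set has no points in $\T$, because $d(\cdot,U\cap\T)\to\infty$ uniformly on compact sets as $U$ shrinks. Using neighborhood bases at $F$ and $G$, we find $x_n\to F$ and $y_n\to G$ with
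$$d(x_n,y_n)\le\varphi(t_n)+C+1,\qquad\text{where } s_n=|x_n|,\quad t_n=|y_n|.$$
If $\delta(F,G)\ge3$, then $d(x_n,y_n)-t_n\to\infty$ by Proposition~\ref{lower}. This settles (iii).

Now suppose that $\lambda<+\infty$ and $i(F,G)>0$. Then $|s_n-t_n|\le d(x_n,y_n)\le2\log t_n+O(1)$, so $s_n/t_n\to1$. Proposition~\ref{lower} then gives $d(x_n,y_n)\ge2\log t_n-O(1)$. This is impossible if $\lambda=-\infty$, which settles (i).

For (ii), combine \eqref{LL} with $L(y_n)\ge ct_n$ to get $L(x_n)\le Cs_n$. By Lemma~\ref{radius}, the shortest curve $\alpha_n$ on $x_n$ has length at most $e^{-s_n/3}$ for large $n$. So \eqref{collar} gives
$$i(\alpha_n,\cdot)\le C\,\ell_{x_n}/L(x_n)\le C\|\cdot\|_o.$$
By (F2) the norms $\|\alpha_n\|_o$ are bounded, so along a subsequence $\alpha_n$ is a fixed curve $\alpha$. In the limit, $i(\alpha,\cdot)\le C\,i(F,\cdot)$. A foliation dominated by $F$ in this way is a combination of the ergodic components of $F$ \cite[\S6]{Wal}. Hence $\alpha$ is a closed leaf of $F$. Finally, (F1) and (F4) give
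$$\|\alpha\|_{y_n}\le e^{d(x_n,y_n)}\|\alpha\|_{x_n}\le Ct_n^2e^{-s_n/6}\to0,$$
and so $G\in\ZZ(\alpha)$ by Lemma~\ref{short}.
\end{proof}

\section{Sticky geodesics}

The distance profile does not distinguish $\delta=4$ from larger values, but the position of geodesics does.

\begin{proof}[Proof of Theorem C]
\emph{Suppose $\delta(F,G)\ge5$.} Every pair in $\ZZ(F)\times\ZZ(G)$ jointly fills. For a jointly filling pair $(A,B)$, let $\pi(A,B)\in\T$ be the underlying point given by (F3). Let $K$ be the closed $1$-neighborhood of the compact set $\pi(\ZZ(F)\times\ZZ(G))$. It suffices to show that whenever $x_n\to F$ and $y_n\to G$, the segment $[x_n,y_n]$ meets $K$ for large $n$.

Let $A_n$ and $B_n$ be the multiples of $\dir_{y_n}(x_n)$ and $\dir_{x_n}(y_n)$ with norm $1$ at $o$. By (F1) and Proposition~\ref{lower},
$$\|A_n\|_{x_n}=e^{-d(x_n,y_n)}\|A_n\|_{y_n}\le e^{|y_n|-d(x_n,y_n)}\to0.$$
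Likewise $\|B_n\|_{y_n}\to0$. By Lemma~\ref{short}, the pairs $(A_n,B_n)$ accumulate in $\ZZ(F)\times\ZZ(G)$. So the point $p_n=\pi(A_n,B_n)$, which is on the complete geodesic through $x_n$ and $y_n$, eventually lies in $K$. The norms $\|A_n\|_{p_n}=\|B_n\|_{p_n}=\sqrt{i(A_n,B_n)}$ are bounded away from zero. As these norms are monotone along the geodesic, $p_n$ lies between $x_n$ and $y_n$ for large $n$.

\smallskip
When $\delta(F,G)\le4$, it suffices to find, for any neighborhoods $U,V$ and any $R$, a segment from $U$ to $V$ missing the ball of radius $R$ about $o$.

\smallskip\noindent\emph{Suppose $\delta(F,G)\le3$.} For large $s$, Theorem A gives $x\in U$ and $y\in V$ with $|x|=|y|=s$ and $d(x,y)\le s+\log s+O(1)<2s-2R$. The segment $[x,y]$ is too short to meet the ball.

\smallskip\noindent\emph{Suppose $\delta(F,G)=4$.} Take a path $F,\alpha,\omega,\beta,G$ whose interior vertices are curves. Take model rays $x$ and $y$ with limits in $U$ and $V$, led by $\alpha$ and $\beta$ respectively. By \eqref{pinch} and (F4), the norm of $\omega$ is bounded along $\rho_\alpha$ and $\rho_\beta$. So Lemma~\ref{model}(b) gives
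$$\|\omega\|_{x(s)}\le Cs,\qquad\|\omega\|_{y(s)}\le Cs.$$
Suppose that, for arbitrarily large $s$, some $p_s\in[x(s),y(s)]$ has $|p_s|\le R$. Then $A_s=\dir_{p_s}(x(s))$ and $B_s=\dir_{p_s}(y(s))$ are the two foliations of a unit area differential on $p_s$. By (F2),
$$i(A_s,\omega)\le\|A_s\|_{x(s)}\|\omega\|_{x(s)}\le Cs\,e^{R-s}\to0,$$
and likewise $i(B_s,\omega)\to0$. A subsequence of these differentials converges to a unit area differential, and both of its foliations have zero intersection with $\omega$. This contradicts (F3).
\end{proof}

Theorem D depends on a converse to Lemma~\ref{short}. It describes exactly how the Thurston compactification is related to Teichm\"uller's compactification by directions.

\begin{proposition}\label{directions}
Fix $p\in\T$ and $F,A\in\PMF$. There is a sequence $x_n\to F$ with $\dir_p(x_n)\to A$ if and only if $i(F,A)=0$.
\end{proposition}

\begin{proof}
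Necessity is Lemma~\ref{short}. The pairs $(F,A)$ that arise in this way form a closed set. By Lemma~\ref{approx}, it therefore suffices to take $A=aP$ with positive weights and $\|A\|_p=1$, and to realize a set of $F$ that is dense in the simplex spanned by $P$.

Suppose a surface $Y$ contains disjoint annuli with cores $\alpha_j$ and moduli $N_j$. Then for all weights $u\ge0$ and all $\mu\in\MF$,
\begin{equation}\label{annuli}
\|uP\|_Y^2\le\sum_j u_j^2/N_j,\qquad\qquad\sum_jN_j\,i(\mu,\alpha_j)^2\le\|\mu\|_Y^2.
\end{equation}
The first inequality is classical \cite{Str}. It is an equality when the annuli are the cylinders of a Jenkins--Strebel differential and the $u_j$ are their heights. The second follows from the first by (F2), on taking $u_j=N_j\,i(\mu,\alpha_j)$.

On $p$, take the Jenkins--Strebel differential with foliation $A$. Let $M_j$ and $w_j$ be the moduli and circumferences of its cylinders, and let $B$ be its transverse foliation. Then $i(B,\alpha_j)=w_j$ and $\sum M_jw_j^2=\|B\|_p^2=1$. Let $p'$ be the point at distance $1$ from $p$ in the direction $A$. There the cylinders have moduli $e^2M_j$.

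Fix positive integers $n_j$ and a number $\kappa>0$. Build a surface $Y$ from flat cylinders with cores $\alpha_j$, heights $u_j=n_jw_j$, and moduli $N_j=\kappa n_j^2/M_j$. This is possible because a pair of pants has a metric spine with any prescribed boundary lengths. Put $T=\prod T_{\alpha_j}^{n_j}$ and $Y_m=T^mY$. By (F7),
$$\tfrac1mT^{-m}\mu\to\sum_j n_j\,i(\mu,\alpha_j)\,\alpha_j$$
uniformly on compact subsets of $\MF$. Taking hyperbolic length on $Y$, we see that $Y_m$ converges to $F_\kappa=\sum n_j\ell_Y(\alpha_j)\alpha_j$. Taking norms on $Y$, we see that, uniformly on compact sets,
$$\tfrac1m\|\mu\|_{Y_m}\to\xi(\mu):=\Bigl\|\sum_j n_j\,i(\mu,\alpha_j)\,\alpha_j\Bigr\|_Y.$$
Applying \eqref{annuli} on $Y$ and on $p'$ gives
$$\kappa\,\xi(\mu)^2\le\sum_jM_j\,i(\mu,\alpha_j)^2\le e^{-2}\|\mu\|_{p'}^2,$$
and the equality case gives $\kappa\,\xi(B)^2=1$.

Let $B_m$ maximize $\|\cdot\|_{Y_m}$ among the foliations of norm $1$ at $p$. It is the foliation transverse to $\dir_p(Y_m)$ on $p$. Any accumulation point $B'$ of $(B_m)$ has $\xi(B')\ge\xi(B)$, and therefore $\|B'\|_{p'}\ge e$. By uniqueness in (F1), $B'=B$. So $B_m\to B$, and by (F3), $\dir_p(Y_m)\to A$. We have realized the pair $(F_\kappa,A)$.

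Now let $\kappa\to\infty$. By (F4) and \eqref{annuli}, $\ell_Y(\alpha_j)/\pi\le1/N_j\to0$. The standard collars on $Y$ then have moduli $(\pi-o(1))/\ell_Y(\alpha_j)$, so \eqref{annuli} gives
$$\sum_j u_j^2/N_j=\|uP\|_Y^2\le(1+o(1))\sum_j u_j^2\,\ell_Y(\alpha_j)/\pi.$$
The terms on the left have fixed positive ratios. So these two inequalities force $N_j\ell_Y(\alpha_j)\to\pi$ for each $j$. Hence $F_\kappa$ converges projectively to $\sum(M_j/n_j)\alpha_j$. As the integers $n_j$ vary, these points are dense in the simplex.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $p=\gamma(0)$, and scale $A,B$ so that $\|A\|_p=\|B\|_p=i(A,B)=1$. Suppose that $[x_n,y_n]\to\gamma$, and choose $p_n\in[x_n,y_n]$ converging to $p$. Then $\dir_{p_n}(x_n)\to A$ and $\dir_{p_n}(y_n)\to B$. Lemma~\ref{short} gives $i(F,A)=i(G,B)=0$.

Conversely, Proposition~\ref{directions} gives $x_n\to F$ and $y_n\to G$ with $\dir_p(x_n)\to A$ and $\dir_p(y_n)\to B$. By \eqref{gromov},
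$$d(x_n,y_n)=d(p,x_n)+d(p,y_n)-o(1).$$
Let $A_n$ and $B_n$ be the multiples of $\dir_{y_n}(x_n)$ and $\dir_{x_n}(y_n)$ with norm $1$ at $p$. Then
$$\|A_n\|_{x_n}\le e^{d(p,y_n)-d(x_n,y_n)}=e^{-d(p,x_n)+o(1)}.$$
Let $q_n\in[p,x_n]$ be the point at distance $1$ from $p$. Then $q_n\to\gamma(-1)$, and (F1) gives $\|A_n\|_{q_n}\le e^{-1+o(1)}$. By uniqueness in (F1), $A_n\to A$. Similarly $B_n\to B$.

By (F3), the complete geodesics through $x_n$ and $y_n$, parametrized from $\pi(A_n,B_n)$, converge to $\gamma$. Since $\|A_n\|_{x_n}\to0$ and $\|B_n\|_{y_n}\to0$, the parameters of $x_n$ and $y_n$ tend to $-\infty$ and $+\infty$ respectively.
\end{proof}

\section{Future questions in Teichm\"uller geometry}

Theorem A leaves a bounded error, which depends on the neighborhoods. It would be interesting to know whether $D_{U,V}(t,t)-2\log t$ converges when $\delta=2$, and what geometric meaning the limit has.

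When $\delta(F,G)=4$, Theorem C shows that segments from $U$ to $V$ can stay arbitrarily far from $o$, although their lengths are $|x|+|y|-O(1)$. The proof suggests that the curve $\omega$ becomes short along them, but it does not give a rate. How large can $d(o,[x,y])$ be in terms of $|x|$ and $|y|$?

\end{document}
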